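\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\title{On the generalized divergence and the derivations generated in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\opd}{\mathscr{O}}
\newcommand{\fopd}{\mathscr{F}}
\newcommand{\aopd}{\mathscr{A}}
\newcommand{\lieopd}{\mathfrak{Lie}}
\newcommand{\assopd}{\mathfrak{Ass}}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\gendiv}{\mathsf{Div}}
\newcommand{\im}{\mathbf{Im}}
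\newcommand{\imspec}{\mathbf{Im}_{\mathrm{special}}}
\newcommand{\spmon}{\mathcal{S}(R)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\op}{^{\mathrm{op}}}

\begin{document}

\begin{abstract}
For a binary operad $\mathscr{O}$, Powell showed that the generalized divergence determines, up to torsion, the Lie algebra generated by the degree one derivations of a free $\mathscr{O}$-algebra. We give a short, self-contained proof, consisting of one induction on monomials and two bracket identities. It works over any commutative ring and lowers the torsion bound from six to two. An example shows that two is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Satoh \cite{Sat12} constructed a trace map from the derivations of a free Lie algebra to the module of cyclic words. He proved that, in degrees at least two, its kernel agrees with the Lie subalgebra generated in degree one, provided that the rank is large compared with the degree (see \cite{Dar19} for the integral statement). For free associative algebras, the counterpart of the trace is the double divergence of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN18}.

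Powell \cite{Pow21} extended both maps to an operad $\opd$ over a commutative ring $R$. For $V$ a free $R$-module of finite rank, his \emph{generalized divergence} restricts in positive degrees to
\[
\gendiv_V : \der^+(\opd(V)) \longrightarrow |U^+(V)|.
\]
Here $U^+(V)$ is the positive part of the enveloping algebra of the free algebra $\opd(V)$, and $|-|$ is the quotient by commutators. Write $L(V)\subset \der^+(\opd(V))$ for the Lie subalgebra generated in degree one, and set $\im(V):=\gendiv_V(L(V))$. These modules are functorial for split monomorphisms. Such a functor is called \emph{$t$-torsion} if it sends every inclusion $V\to V\oplus R^t$ to zero.

\begin{THM}[Theorem \ref{thm:main}]
\label{THM:main}
Let $\opd$ be a binary operad over a commutative ring $R$. In the natural sequence
\[
L(V)\longrightarrow \der^+(\opd(V)) \longrightarrow |U^+(V)|/\im(V),
\]
the first map is injective, the cokernel of the second is $1$-torsion, and the middle homology is $2$-torsion.
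\end{THM}

With $6$ in place of $2$, and assuming that finitely-generated stably-free $R$-modules are free, this is the main theorem of \cite{Pow21} (Theorem 3 there, made precise as Theorem 12.1). The separate bounds $3$ and $4$ obtained there for the Lie and associative operads also drop to $2$ (Section \ref{subsect:lie_ass}). No further improvement is possible in general:

\begin{THM}[Proposition \ref{prop:sharp}]
\label{THM:sharp}
There is a binary operad over $\rat$ for which the middle homology is not $1$-torsion.
\end{THM}

Powell's proof passes to free operads and prunes trees. It treats disjoint, special pointed and pointed derivations in turn, reduces a general derivation to a pointed one, and then analyses commutators. The bound $6$ accumulates over these steps.

The proof given here adds two generators $y,z$ at the outset and allows brackets with derivations of degree zero. This is harmless, since these normalize $L$. The gain is that, for $x$ a generator and $f\in\opd(V)$, the single bracket
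\[
[f\partial_y,\ y\partial_x]=f\partial_x-(D_xf)(y)\,\partial_y
\]
compares the derivation $f\partial_x$ with the partial derivative $D_xf$, which represents its divergence. One further bracket disposes of commutators. The upshot is a formula which recovers any derivation of $\opd(V)$ from its divergence, modulo $L(V\oplus R^2)$. Neither a normal form nor the cocycle property of the divergence is needed.

Several ingredients have precedents. The induction in Lemma \ref{lem:disjoint} is a variant of the one for disjoint derivations in \cite[Section 11.1]{Pow21}, a paper which in turn draws on \cite{Sat12}. Identity \eqref{eqn:swap} is the elementary matrix relation $[uE_{12},vE_{21}]=uvE_{11}-vuE_{22}$, and a form of it is used to exchange basepoints in \cite[Section 11.3]{Pow21}. The one-line argument for the cokernel is Powell's. Exploiting the action of linear transformations is a standard device in the approximation of automorphisms by tame ones \cite{Ani83,BD93,SU25}. In a different direction, Dotsenko \cite{Dot23} describes the stable homology of these Lie algebras of derivations in characteristic zero, as the rank tends to infinity. No result from these works is used in the proofs of Theorems \ref{THM:main} and \ref{THM:sharp}.

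\subsection{Organization of the paper}
Section \ref{sect:background} recalls the definitions and Section \ref{sect:main} proves Theorem \ref{THM:main}. Appendix \ref{sect:sharp} contains the example for Theorem \ref{THM:sharp}; it plays no part in the proof of Theorem \ref{THM:main}.

\subsection{Standard notation}
\begin{itemize}
\item[-] $R$ is a commutative ring with unit.
\item[-] $V$ is a free $R$-module with finite basis $X$ and dual $V^\sharp$.
\item[-] For an associative algebra $A$, the class of $u\in A$ in $|A|:=A/[A,A]$ is written $|u|$.
\item[-] $\opd$ is a binary operad in $R$-modules, i.e., a quotient of a free operad on operations of arity two. For generalities on operads, see \cite{LV12}.
\end{itemize}

\section{Derivations and the generalized divergence}
\label{sect:background}

This Section defines the objects that occur in Theorem \ref{THM:main} and checks their naturality.

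\subsection{Derivations}
Since $\opd$ is binary, $\opd(V)$ is spanned by \emph{monomials} in $X$. These are the elements of $X$ and, recursively, the expressions $\mu(g,h)$ with $\mu\in\opd(2)$ and $g,h$ monomials. The \emph{length} of a monomial is its number of letters. Since $\opd(2)$ is stable under transposition, $\mu(g,h)$ can also be written as $\mu'(h,g)$ with $\mu'\in\opd(2)$.

A derivation of $\opd(V)$ is freely determined by its restriction to $V$, so that $\der(\opd(V))\cong\opd(V)\otimes V^\sharp$.

\begin{nota}
For $f\in\opd(V)$ and $\xi\in V^\sharp$, let $f\partial_\xi$ be the derivation given on $V$ by $v\mapsto\xi(v)f$. When $x\in X$ is used as a subscript, it stands for the dual basis element. Thus $f\partial_x$ sends $x$ to $f$ and the other generators to zero.
\end{nota}

The commutator of derivations is given by
\begin{equation}
\label{eqn:bracket}
[f\partial_\xi,\ g\partial_\eta]=(f\partial_\xi)(g)\,\partial_\eta-(g\partial_\eta)(f)\,\partial_\xi .
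\end{equation}
Giving $f\partial_\xi$ degree $n$ when $f$ has length $n+1$ makes $\der(\opd(V))$ a graded Lie algebra. Write $\der^n$ for the part of degree $n$ and $\der^+$ for the part of positive degree. Let $L(V)$ be the Lie subalgebra generated by $\der^1(\opd(V))$.

\subsection{The generalized divergence}
Let $*$ be a new letter, and let $U(V)\subset\opd(V\oplus R*)$ be the span of the monomials in which $*$ occurs exactly once. For $u\in U(V)$, write $u(g)$ for the result of substituting $g$ for $*$. The product $uv:=u(v)$ makes $U(V)$ an associative algebra with unit $1=*$, graded by the number of letters from $X$. Its degree zero part is spanned by the unit, so the positive part $U^+(V)$ satisfies $|U^+(V)|\subset|U(V)|$.

The \emph{partial derivative} of $f\in\opd(V)$ is $D_\xi f:=(*\partial_\xi)(f)\in U(V)$, where $\xi(*):=0$. For a monomial $f$, the element $D_xf$ is the sum over all ways of replacing one occurrence of $x$ by $*$. Consequently
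\begin{equation}
\label{eqn:subst}
(g\partial_\xi)(f)=(D_\xi f)(g).
\end{equation}

\begin{defn}
The \emph{generalized divergence} is the degree-preserving linear map
\[
\gendiv=\gendiv_V:\der(\opd(V))\to|U(V)|,\qquad f\partial_\xi\mapsto|D_\xi f|.
\]
Set $\im(V):=\gendiv(L(V))\subset|U^+(V)|$.
\end{defn}

\begin{rem}
In \cite{Pow21}, $L(V)$ is written $\der^{(1)}_{\mathrm{Lie}}(\opd(V))$, and $U(V)$ is the algebra of pointed derivations $\der_\bullet(\opd(R\oplus V))$, with $u$ corresponding to $u\partial_*$. The bracket used there is the negative of \eqref{eqn:bracket}, which does not affect $L(V)$.
\end{rem}

\subsection{Naturality and torsion}
Let $\spmon$ be the category of free $R$-modules of finite rank in which a morphism $V\to V'$ is a pair of linear maps $i:V\to V'$, $r:V'\to V$ with $ri=\mathrm{id}$. Such a morphism acts on $\opd(V)$ and $U(V)$ through $i$, and on derivations by $f\partial_\xi\mapsto i(f)\partial_{\xi r}$. Since $\xi ri=\xi$, one has $D_{\xi r}(i(f))=i(D_\xi f)$. Hence the action commutes with $\gendiv$ and, by \eqref{eqn:bracket} and \eqref{eqn:subst}, with brackets. In particular, $L$ and $\im$ are functors on $\spmon$.

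\begin{defn}
Let $j_t:V\to V\oplus R^t$ be the standard inclusion, paired with the standard projection. A functor $F$ from $\spmon$ to $R$-modules is \emph{$t$-torsion} if $F(j_t)=0$ for every $V$.
\end{defn}

On derivations, $j_t$ is extension by zero on the new generators, so it sends $f\partial_x$ to $f\partial_x$.

\begin{rem}
Suppose that finitely-generated stably-free $R$-modules are free, as holds for a PID. Then every morphism that raises the rank by at least $t$ factors through $j_t$. A $t$-torsion functor is therefore also torsion in the qualitative sense of \cite[Section 3]{Pow21}.
\end{rem}

\section{Recovering a derivation from its divergence}
\label{sect:main}

This Section proves the main result.

\begin{thm}
\label{thm:main}
For any binary operad $\opd$ over any commutative ring $R$, the sequence of functors on $\spmon$
\[
L(-)\longrightarrow\der^+(\opd(-))\longrightarrow|U^+(-)|/\im(-),
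\]
in which the second map is induced by $\gendiv$, has the following properties:
\begin{enumerate}
\item the first map is injective and the composite is zero;
\item the cokernel of the second map is $1$-torsion;
\item the middle homology is $2$-torsion.
\end{enumerate}
\end{thm}

Fix $V$, and set
\[
W:=V\oplus Ry\oplus Rz,\qquad \g:=\der^0(\opd(W))\oplus L(W).
\]
Since $[\der^0,\der^1]\subset\der^1$, the Jacobi identity shows that $\der^0(\opd(W))$ normalizes $L(W)$. Thus $\g$ is a Lie subalgebra of $\der(\opd(W))$. It contains all derivations of degree at most one, and its part of positive degree is $L(W)$. Congruence modulo $\g$ is written $\equiv$.

\subsection{Disjoint derivations}
The first step supplies the elements of $\g$ that will be bracketed together.

\begin{lem}
\label{lem:disjoint}
Let $(s,t)$ be $(y,z)$ or $(z,y)$. If $f$ is a monomial in $X\cup\{s\}$ in which $s$ occurs at most once, then $f\partial_t\in\g$.
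\end{lem}

\begin{proof}
We use induction on the length of $f$, for both choices of $(s,t)$ together. If the length is one, then $f\partial_t$ has degree zero.

Otherwise write $f=\mu(g,h)$, transposing if necessary so that $s$ does not occur in $g$. The inductive hypothesis gives $h\partial_t\in\g$ and, with $s$ and $t$ interchanged, $g\partial_s\in\g$. Moreover $\mu(s,t)\partial_t\in\g$, since it has degree one. As $t$ occurs in neither $g$ nor $h$, formula \eqref{eqn:bracket} gives
\begin{equation}
\label{eqn:build}
[g\partial_s,\ \mu(s,t)\partial_t]=\mu(g,t)\partial_t,
\qquad
[h\partial_t,\ \mu(g,t)\partial_t]=\mu(g,h)\partial_t .
\end{equation}
Hence $f\partial_t\in\g$.
\end{proof}

By linearity, $\g$ contains $f\partial_y$, $u(z)\partial_y$ and $u(y)\partial_z$ for all $f\in\opd(V)$ and $u\in U(V)$.

\subsection{Inverting the divergence}

\begin{prop}
\label{prop:inverse}
The formula $\sigma(|u|):=u(y)\partial_y \bmod \g$ defines a linear map
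\[
\sigma:|U(V)|\longrightarrow\der(\opd(W))/\g ,
\]
and $\sigma(\gendiv\, d)=j_2(d)\bmod\g$ for every $d\in\der(\opd(V))$.
\end{prop}

\begin{proof}
For $u,v\in U(V)$, formula \eqref{eqn:bracket} gives
\begin{equation}
\label{eqn:swap}
[v(y)\partial_z,\ u(z)\partial_y]=(uv)(y)\,\partial_y-(vu)(z)\,\partial_z .
\end{equation}
The left hand side lies in $\g$, by Lemma \ref{lem:disjoint}. Applying this to the pairs $(u,v)$ and $(vu,1)$ yields
\[
(uv)(y)\,\partial_y\equiv(vu)(z)\,\partial_z\equiv(vu)(y)\,\partial_y ,
\]
so $\sigma$ is well defined.

For the second claim, we may take $d=f\partial_x$ with $f\in\opd(V)$ and $x\in X$. By \eqref{eqn:bracket} and \eqref{eqn:subst},
\[
[f\partial_y,\ y\partial_x]=f\partial_x-(D_xf)(y)\,\partial_y .
\]
The left hand side lies in $\g$, since $f\partial_y\in\g$ by Lemma \ref{lem:disjoint} and $y\partial_x$ has degree zero. Hence $f\partial_x\equiv(D_xf)(y)\partial_y$, which is the claim.
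\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (1) holds by the definitions of $L$ and $\im$.

For (2), let $u\in U^+(V)$. The derivation $u(y)\partial_y$ of $\opd(V\oplus Ry)$ has positive degree, and its divergence is $|D_y(u(y))|=j_1(|u|)$. Hence $j_1$ kills the cokernel.

For (3), let $d\in\der^+(\opd(V))$ satisfy $\gendiv\, d=\gendiv\, l$ for some $l\in L(V)$. Then $\gendiv(d-l)=0$, so Proposition \ref{prop:inverse} gives $j_2(d)\equiv j_2(l)\equiv0$. Thus $j_2(d)$ lies in the part of $\g$ of positive degree, which is $L(W)$.
\end{proof}

\subsection{The cases $\lieopd$ and $\assopd$}
\label{subsect:lie_ass}
Let $\imspec(V)\subset|U^+(V)|$ be the span of the classes $|\mu(g,*)|$, for $\mu\in\opd(2)$ and $g\in\opd(V)$. This is the image of the special pointed derivations of \cite{Pow21}.

\begin{cor}
\label{cor:special}
If $d\in\der^+(\opd(V))$ and $\gendiv\, d\in\imspec(V)$, then $j_2(d)\in L(V\oplus R^2)$.
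\end{cor}

\begin{proof}
Lemma \ref{lem:disjoint} and the first identity of \eqref{eqn:build}, with $(s,t)=(z,y)$, show that $\mu(g,y)\partial_y\in\g$. Hence $\sigma$ vanishes on $\imspec(V)$, and Proposition \ref{prop:inverse} applies.
\end{proof}

Write $\overline{T}(V)$ for the augmentation ideal of the tensor algebra. The quotient $|U^+(V)|/\imspec(V)$ is $|\overline{T}(V)|/V$ for $\opd=\lieopd$, and $|\overline{T}(V)|\otimes|\overline{T}(V)\op|$ for $\opd=\assopd$ (see \cite[Section 12.3]{Pow21}). Corollary \ref{cor:special} thus shows that the two kernels bounded there by $3$ and $4$ are both $2$-torsion.

\appendix

\section{Optimality of the torsion bound}
\label{sect:sharp}

This Appendix proves Theorem \ref{THM:sharp}. The following Lemma and the cocycle identity behind it appear in \cite{Pow21}. We include the usual proof by the chain rule (compare \cite[Section 3]{SU25}).

\begin{lem}
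\label{lem:cocycle}
For any binary operad, $\im(V)\subset\imspec(V)$.
\end{lem}

\begin{proof}
Extend each derivation $d$ of $\opd(V)$ by $d(*)=0$. It then acts as a derivation of the associative algebra $U(V)$, hence acts on $|U(V)|$, and it preserves $\imspec(V)$.

Let $d=f\partial_\xi$ and $e=g\partial_\eta$. Applying $[*\partial_\eta,\ f\partial_\xi]=(D_\eta f)\partial_\xi$ to $g$ gives
\[
D_\eta(d(g))=d(D_\eta g)+(D_\xi g)(D_\eta f).
\]
Subtract the same formula with $d$ and $e$ interchanged. The last terms cancel in $|U(V)|$, leaving
\[
\gendiv[d,e]=d(\gendiv\, e)-e(\gendiv\, d).
\]
So $\gendiv^{-1}(\imspec(V))$ is a Lie subalgebra. It contains $\der^1(\opd(V))$, because the degree one part of $U(V)$ is spanned by the $\mu(v,*)$ with $v\in V$. It therefore contains $L(V)$.
\end{proof}

Now take $R=\rat$, $V=\rat x$ and $V_1=\rat x\oplus\rat y$. Let $\fopd$ be the free operad on two binary operations $\mu,\nu$ without symmetry. Subscripts indicate the operad in use. Define elements of $U_\fopd(V)$ and $\fopd(V)$ by
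\[
a:=\mu(x,*),\quad b:=\nu(x,*),\quad c:=ab^2-b^2a,\quad f:=c(x),\quad \rho:=4c-D_xf .
\]
Let $\tilde\rho(p_1,p_2,p_3;q)\in\fopd(4)$ be the multilinear operation that is symmetric in the $p_i$ and satisfies $\tilde\rho(x,x,x;*)=\rho$.

\begin{prop}
\label{prop:sharp}
Let $\opd$ be the quotient of $\fopd$ by the ideal generated by $\tilde\rho$. The derivation $d=f\partial_x\in\der^3(\opd(V))$ has zero divergence, but $j_1(d)\notin L_\opd(V_1)$.
\end{prop}

\begin{proof}
In $U_\opd(V)$ one has $D_xf=4c$, which is a commutator. Hence $\gendiv\, d=0$.

Give monomials in $x,y$ their bidegree, and grade derivations by the shift of bidegree. In length four, the kernel of $\fopd(V_1)\to\opd(V_1)$ is spanned by the values of $\tilde\rho$ with arguments in $\{x,y\}$. Since $(D_xf)(x)=4f$, one has $\tilde\rho(x,x,x;x)=0$ in $\fopd(V_1)$. Applying $y\partial_x$ gives $\rho(y)+3\tilde\rho(x,x,y;x)=0$. The kernel is therefore zero in bidegree $(4,0)$ and spanned by $\rho(y)$ in bidegree $(3,1)$.

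Suppose that $j_1(d)\in L_\opd(V_1)$. The map $L_\fopd(V_1)\to L_\opd(V_1)$ is surjective and respects bidegrees. Lifting $j_1(d)$ in bidegree $(3,0)$ gives $\lambda\in\rat$ such that
\[
l:=f\partial_x+\lambda\,\rho(y)\,\partial_y\in L_\fopd(V_1).
\]

We first show that $\lambda=0$. Let $\aopd$ be the quotient of $\fopd$ in which $\mu$ and $\nu$ are antisymmetric. There $f=0$, so $l$ maps to $4\lambda\,c(y)\partial_y$. The module $\der^1(\aopd(V_1))$ is spanned by $a(y)\partial_y$ and $b(y)\partial_y$, of bidegree $(1,0)$, together with $a(y)\partial_x$ and $b(y)\partial_x$, of bidegree $(0,1)$. Only the first two can contribute to bidegree $(3,0)$. Since $[u(y)\partial_y,v(y)\partial_y]=(vu-uv)(y)\partial_y$, it follows that $4\lambda c$ is a cubic Lie polynomial in $a,b\in U_\aopd(V)$.

These two elements generate a free associative algebra. To see this, evaluate in the $\aopd$-algebra $\rat x\oplus\rat\langle a,b\rangle$ whose only non-zero products are $\mu(x,m)=am=-\mu(m,x)$ and $\nu(x,m)=bm=-\nu(m,x)$, for $m\in\rat\langle a,b\rangle$. Reversal of words fixes every cubic Lie polynomial, but sends $c$ to $-c$. Hence $\lambda=0$.

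Thus $f\partial_x\in L_\fopd(V_1)$, and Lemma \ref{lem:cocycle} gives $|D_xf|\in\imspec(V_1)$, for the operad $\fopd$. The algebra $U_\fopd(V_1)$ is free associative on the elements $\mu(g,*)$, $\mu(*,g)$, $\nu(g,*)$, $\nu(*,g)$, where $g$ runs over the monomials built from $x,y$ using $\mu$ and $\nu$. So $|U_\fopd(V_1)|$ has a basis of cyclic words in these generators, and $\imspec(V_1)$ is spanned by the words with one letter. With $a':=\mu(*,x)$ and $b':=\nu(*,x)$, the three-letter part of $D_xf$ is $ab(b+b')-b^2(a+a')$. Its class is $|abb'|-|bba'|\neq0$, a contradiction.
\end{proof}

\begin{thebibliography}{AKKN18}

\bibitem[AKKN18]{AKKN18}
A.~Alekseev, N.~Kawazumi, Y.~Kuno, and F.~Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. \textbf{326} (2018), 1--53.

\bibitem[Ani83]{Ani83}
D.~J. Anick, \emph{Limits of tame automorphisms of $k[x_1,\dots,x_N]$}, J. Algebra \textbf{82} (1983), 459--468.

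\bibitem[BD93]{BD93}
R.~M. Bryant and V.~Drensky, \emph{Dense subgroups of the automorphism groups of free algebras}, Canad. J. Math. \textbf{45} (1993), 1135--1154.

\bibitem[Dar19]{Dar19}
J.~Darn\'e, \emph{On the stable Andreadakis problem}, J. Pure Appl. Algebra \textbf{223} (2019), 5484--5525.

\bibitem[Dot23]{Dot23}
V.~Dotsenko, \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, arXiv:2311.18594 (2023).

\bibitem[LV12]{LV12}
J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss., vol. 346, Springer, Heidelberg, 2012.

\bibitem[Pow21]{Pow21}
G.~Powell, \emph{On derivations of free algebras over operads and the generalized divergence}, arXiv:2105.09123 (2021).

\bibitem[Sat12]{Sat12}
T.~Satoh, \emph{On the lower central series of the IA-automorphism group of a free group}, J. Pure Appl. Algebra \textbf{216} (2012), 709--717.

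\bibitem[SU25]{SU25}
I.~Shestakov and U.~Umirbaev, \emph{Tangent Lie algebras of automorphism groups of free algebras}, arXiv:2507.20486 (2025).

\end{thebibliography}

\end{document}
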